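\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}^1}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\VI}{\mathcal{V}_{\mathrm{I}}^{\mathcal{E}}}
\newcommand{\VII}{\mathcal{V}_{\mathrm{II}}^{\mathcal{E}}}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\ins}{\mathbin{\lrcorner}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Rank-One Lines and the Characteristic Cone\\ of $3^{\rm rd}$ Order Monge--Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manno and Moreno [\emph{SIGMA} \textbf{12} (2016), 032] proved that a third-order PDE in two independent variables is locally a Monge--Amp\`ere equation of Goursat type exactly when its characteristic cone has a linear component. We derive this theorem from a one-line identity, with no normal forms and no distinction between quasi-linear and non-linear equations. The same identity gives short proofs of their two companion theorems, on recovering an equation from its characteristics and on the remaining components of the cone. Two assertions of the latter need an additional hypothesis, which we determine.
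\end{abstract}

\section{Introduction}

A hyperbolic Monge--Amp\`ere equation (MAE) of second order is the condition that a Lagrangian plane meet a given 2D distribution, and this distribution can be read off from the characteristics. Alekseevsky, Alonso Blanco, Manno and Pugliese \cite{AAMP} extended this picture to Goursat's equations in any number of variables (see also \cite{EMMS,GMM}). Manno and Moreno \cite{MM} extended it to order three. Their central result, \cite[Theorem~3.4]{MM}, recognises the equations that come from a 3D distribution by a linear component in the characteristic cone.

The only proof known to us is the original one, which is computational. In one direction it solves the equation for a third derivative and factors the symbol explicitly, in three separate cases. In the other it solves a linear system depending on ten functions and matches the outcome with a determinantal normal form. Our aim is to remove these computations.

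\subsection*{The main idea: restricting the equation to rank-one lines}

The Lagrangian planes through a fixed line form an affine line in the space of third derivatives, called a \emph{rank-one line}. The function defining a MAE is affine along each rank-one line, and the directions of these lines span the whole space. These two facts factor the symbol, control the singular points, and show that the defining function is determined up to scale by its zeros.

Several ingredients are borrowed. That minors are affine in rank-one directions is classical (see \cite{BCO}); its geometric form is \cite[Theorem~3.7]{AAMP} and \cite[Proposition~6.4]{MM}. For second-order equations, the characteristic line $L\cap\D$ and the symplectic complement of $\D$ are used in \cite{AAMP}. The inclusion that starts our Section~\ref{secNec}, followed by a comparison of dimensions, appears in \cite[Corollary~6.14]{MM}, where it rests on coordinate normal forms. We make that observation carry the whole necessary part, with Lemma~\ref{lemSing} to deal with singular points. Finally, third-order MAEs were related to nets of 2-forms on a 5D space, that is, to linear congruences in $\PP^4$, by Agafonov and Ferapontov \cite{AF} (see also \cite{DM}). No result of these papers is assumed below.

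\subsection*{Structure of the paper}

Section~\ref{secPrel} recalls the definitions and Section~\ref{secMain} states the results. The main one is Theorem~\ref{thMain}. Its entire proof consists of the three lemmas of Section~\ref{secVert} and of Section~\ref{secProofMain}. The rest of Section~\ref{secProofs} proves the companion theorems. Section~\ref{secEx} explains why the hypotheses are needed.

\subsection*{Notation and conventions}

Manifolds and distributions are real and smooth. In proofs we work over one point of the base, which we omit from the notation, unless we say otherwise. We write $\D^v$ for the vertical part of $\D$, $v\ins p$ for the contraction $p(v,\cdot,\cdot)$, and $z\wedge z'$ for the determinant of $z,z'\in\R^2$. We use repeatedly that the powers $\alpha^k=\alpha^{\otimes k}$, $\alpha\in L^*$, span $S^kL^*$.

\section{Preliminaries on prolongations and characteristics}\label{secPrel}

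\subsection{Lagrangian planes and the meta-symplectic structure}

Let $M$ be a 5D contact manifold. Its prolongations $M^{(2)}\to M^{(1)}$ are locally the spaces of 3-jets and 2-jets of a function $u(x^1,x^2)$, with derivatives $p_i$, $p_{ij}$, $p_{ijk}$. The prolonged contact distribution on $M^{(1)}$ is
\[
\C=L\oplus W,\qquad L=\Span{e_1,e_2},\qquad W=\Span{\partial_{p_{11}},\partial_{p_{12}},\partial_{p_{22}}},
\]
where $e_i=\partial_{x^i}+p_i\partial_u+\sum_jp_{ij}\partial_{p_j}$. We identify the vertical space $W$ with $S^2L^*$ by $w\leftrightarrow\sum_{i\le j}w(e_i,e_j)\partial_{p_{ij}}$. The \emph{meta-symplectic form} is the $L^*$-valued 2-form
\begin{equation}\label{eqOmega}
\Omega(v+w,v'+w')=w(v',\cdot)-w'(v,\cdot),\qquad v,v'\in L,\quad w,w'\in W.
\end{equation}
A point of the fibre of $M^{(2)}$ is a tensor $p=(p_{ijk})\in S^3L^*$. It represents the \emph{Lagrangian plane}
\[
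L_p=\{\xi_p(v)\mid v\in L\},\qquad \xi_p(v):=v+v\ins p,
\]
which is $\Omega$-isotropic and complementary to $W$.

For $v\in L$ put $\alpha_v:=v\ins(dx^1\wedge dx^2)$. The \emph{prolongation} of a non-vertical line $H=\Span{v+w}$ is
\[
H^{(1)}:=\{p\mid H\subset L_p\}=\{p\mid v\ins p=w\}.
\]
This is an affine line with direction $\alpha_v^3$: in a basis beginning with $v$, the condition prescribes $p_{111},p_{112},p_{122}$ and leaves $p_{222}$ free. It depends algebraically on $H$.

\subsection{PDEs and their characteristic cones}\label{secCone}

A third-order PDE is the zero set $\E\subset M^{(2)}$ of a smooth function $F$. A point $p\in\E$ is \emph{regular} if the differential $d_pF$ along the fibre is non-zero, and \emph{singular} otherwise. Following \cite[Section~4.5]{MM}, we assume that the fibres of $\E$ are non-empty and that their regular points are dense, and local statements refer to regular points. A fibre is \emph{quasi-linear} if it is an affine hyperplane, and \emph{non-linear} otherwise.

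The \emph{symbol} at $p\in\E$ is the binary cubic
\[
\sigma_p(v):=d_pF(\alpha_v^3).
\]
It is non-zero exactly when $p$ is regular. In that case a line $H=\Span{\xi_p(v)}$ is \emph{characteristic} at $p$ if $\sigma_p(v)=0$, that is, if $H^{(1)}$ is tangent to $\E$ at $p$. The \emph{characteristic cone} $\V^\E\subset\PP\C$ is the fibrewise Zariski closure of the set of characteristic lines.\footnote{The closure is implicit in \cite{MM}, where the fibres of the cone are projective varieties. Some closure is needed, because every plane of $\PP\C$ meets $\PP W$, while characteristic lines are never vertical.}

A \emph{linear factor} of the symbol amounts to a smooth choice of a characteristic line $H(p)$ at each regular point. The fibrewise Zariski closure of the chosen lines is the \emph{irreducible component} $\VI$. This is the meaning given to that term in \cite[Section~5.3]{MM} for the purposes of \cite[Theorem~3.4]{MM}. The real roots of the remaining quadratic factor define $\VII$ in the same way, so that $\V^\E=\VI\cup\VII$.

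\section{Description of the main results}\label{secMain}

For a 2-form $\omega$ on $\C$ put
\[
F_\omega(p):=\omega\big(\xi_p(e_1),\xi_p(e_2)\big).
\]
On each fibre this is a polynomial of degree at most two. If it is non-constant on each fibre, then $\E_\omega=\{F_\omega=0\}$ is a \emph{third-order MAE}. For $\V\subset\PP\C$ and for a 3D distribution $\D\subset\C$ put
\[
\E_\V:=\{p\mid H\subset L_p\text{ for some }H\in\V\},\qquad
\E_\D:=\E_{\PP\D}=\{p\mid L_p\cap\D\ne0\}.
\]
The equations $\E_\D$ are said to be of \emph{Goursat type}.

\begin{Theorem}[{\cite[Theorem~3.3]{MM}}]\label{thRec}
Every third-order MAE $\E$ satisfies $\E=\E_{\V^\E}$.
\end{Theorem}

\begin{Theorem}[main theorem, {\cite[Theorem~3.4]{MM}}]\label{thMain}
Locally, a third-order PDE $\E$ is of Goursat type if and only if its characteristic cone has an irreducible component $\VI$ which is a bundle of projective planes. More precisely, let $\D\subset\C$ be a $3$D distribution.
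\begin{enumerate}
\item[(a)] If $\E$ is $\E_\D$, or an open part of it, then $p\mapsto L_p\cap\D$ is a linear factor of the symbol, and for this factor $\VI=\PP\D$. The fibres of $\V^\E$ have dimension two, so $\PP\D$ is also an irreducible component in the sense of algebraic geometry.
\item[(b)] If $\VI\subseteq\PP\D$ for some linear factor, then $\E\subseteq\E_\D$, and the two coincide in a neighbourhood in $M^{(2)}$ of every regular point of $\E$.
\end{enumerate}
\end{Theorem}

The last theorem describes the rest of the cone. Call two 3D subspaces $\D,\D'$, possibly equal, \emph{orthogonal} if $\Omega(\D,\D')$ lies in a line of $L^*$. Remark~\ref{remOrt} compares this with the condition used in~\cite{MM}.

\begin{Theorem}[{\cite[Theorem~3.5]{MM}}, with statement 2 corrected]\label{thRest}
Let $\E=\E_\D$, with the linear factor $L_p\cap\D$, and fix a point of $M^{(1)}$. Over this point $\E=\E_{\PP\D\cup\VII}$, and the following hold.
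\begin{enumerate}
\item[1)] $\E$ is quasi-linear exactly when $\dim\D^v=2$. Then $\VII$ is empty or equals $\PP\D_2\cup\PP\D_3$. In the second case $\D_2,\D_3$ are all the subspaces orthogonal to $\D$, and $\E_{\D_2}=\E_{\D_3}=\E$.
\item[2)] $\E$ is non-linear exactly when $\D^v$ is a line $\Span{A}\subset S^2L^*$. Then $\VII$ contains no plane if and only if $\det A\ne0$, and $\E=\E_{\VII}$ if and only if $\det A\ge0$.
\item[3)] A $3$D subspace $\D'$ satisfies $\E_{\D'}=\E$ if and only if it is equal or orthogonal to $\D$.
\end{enumerate}
\end{Theorem}

In \cite{MM} the two conclusions about $\VII$ in statement~2 are asserted whenever $\VII$ is non-empty, with no condition on $A$. In that generality both are false; see Example~\ref{exCounter}.

\section{Vertical geometry of Monge--Amp\`ere equations}\label{secVert}

\begin{Lemma}\label{lemAff}
For all $p\in S^3L^*$, $v\in L$ and $t\in\R$,
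\begin{equation}\label{eqAff}
F_\omega(p+t\alpha_v^3)=F_\omega(p)+t\,\omega\big(\xi_p(v),\alpha_v^2\big).
\end{equation}
Hence the symbol of $\E_\omega$ is $\sigma_p(v)=\omega(\xi_p(v),\alpha_v^2)$, and a line $H\subset L_p$ is characteristic at a regular point $p$ if and only if $H^{(1)}\subset\E_\omega$.
\end{Lemma}

\begin{proof}
We may assume $v\neq0$. Choose $v'$ with $\alpha_v(v')=1$. The basis $(v,v')$ has determinant one, so $F_\omega(p)=\omega(\xi_p(v),\xi_p(v'))$. Adding $t\alpha_v^3$ to $p$ fixes the first argument and adds $t\alpha_v^2$ to the second.
\end{proof}

\begin{Lemma}\label{lemSing}
Let $p$ be a singular point of a MAE $\E_\omega$.
\begin{enumerate}
\item[(i)] For some line $H\subset L_p$, all points of $H^{(1)}\setminus\{p\}$ are regular points of $\E_\omega$. In particular, regular points are dense.
\item[(ii)] No smooth hypersurface of $S^3L^*$ through $p$ is contained in $\E_\omega$.
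\end{enumerate}
\end{Lemma}

\begin{proof}
Here $Q(q):=F_\omega(p+q)$ is a non-zero quadratic form. By \eqref{eqAff} it vanishes on all cubes. Since cubes span, one of them lies outside the radical of $Q$, which gives (i).

If $Q$ vanished on a smooth hypersurface through $0$, it would vanish on the tangent hyperplane there, by homogeneity. Then $Q=\ell_1\ell_2$ with non-zero linear forms $\ell_i$. The polynomials $\ell_1(\alpha^3)$ and $\ell_2(\alpha^3)$ in $\alpha$ would be non-zero and have zero product, which is impossible.
\end{proof}

Given a 3D subspace $\D\subset\C$, choose a linear surjection $\rho\colon\C\to\R^2$ with kernel $\D$, and put
\[
\omega(X,Y):=\rho(X)\wedge\rho(Y).
\]
For a distribution this can be done smoothly, locally on $M^{(1)}$. Then $F_\omega(p)=\det(\rho\circ\xi_p)$, so $\E_\D=\{F_\omega=0\}$. If $\D=W$, this set is empty.

\begin{Lemma}\label{lemFact}
Let $\D\ne W$. A point $p\in\E_\D$ is regular if and only if $L_p\cap\D$ is a line. Such points exist, so $\E_\D$ is a MAE. At such a point $\rho(\xi_p(v))=\beta(v)z$ with non-zero $\beta\in L^*$ and $z\in\R^2$, and
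\begin{equation}\label{eqFact}
\sigma_p(v)=\beta(v)\cdot\big(z\wedge\rho(\alpha_v^2)\big).
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lemAff}, $\sigma_p(v)=\rho(\xi_p(v))\wedge\rho(\alpha_v^2)$. This vanishes if $L_p\subset\D$. Otherwise $\rho\circ\xi_p$ has rank one, which gives \eqref{eqFact}. The second factor is not identically zero, since $L_p$ and the squares span $\C$ and $\rho$ is onto.

For existence, $\D$ contains a non-vertical line, so there is some $p\in\E_\D$. If $L_p\subset\D$, choose $v$ with $\alpha_v^2\notin\D$. The plane $L_{p+\alpha_v^3}$ then meets $\D$ exactly in $\Span{\xi_p(v)}$.
\end{proof}

\section{Proof of the main results}\label{secProofs}

\subsection{Proof of Theorem~\ref{thRec}}

Characteristic lines satisfy $H^{(1)}\subset\E$ by Lemma~\ref{lemAff}. This condition on $H$ is algebraic, so it holds for all non-vertical $H\in\V^\E$. Thus $\E_{\V^\E}\subseteq\E$. Conversely, let $p\in\E$. If $p$ is regular, $L_p$ contains a characteristic line because a real binary cubic has a real root. If $p$ is singular, the line of Lemma~\ref{lemSing}(i) is characteristic at the other points of its prolongation. In both cases $p\in\E_{\V^\E}$. \qed

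\subsection{Proof of Theorem~\ref{thMain}}\label{secProofMain}

\subsubsection{Proof of the sufficient part (a)}

By Lemma~\ref{lemFact}, at a regular point $H(p):=L_p\cap\D$ is the characteristic line given by the factor $\beta$ of \eqref{eqFact}. It is the kernel of a smooth bundle map of constant rank, so it depends smoothly on the point of $\E$. Clearly $\VI\subseteq\PP\D$.

Fix a regular point $p$. If $H\in\PP\D$ is close to $H(p)$, then $H^{(1)}$ lies in $\E_\D$ and passes close to $p$. It therefore contains a regular point $p'$ of $\E$, and $H=H(p')$. So the lines $H(p')$ fill a non-empty open subset of $\PP\D$, and $\VI=\PP\D$.\footnote{If $\E$ is all of $\E_\D$, they are even dense in the usual topology, since the presence of a regular point on $H^{(1)}$ is a Zariski open condition on $H$.}

For the last assertion we use two standard facts \cite[Sections~2.8 and~9.3]{BCR}: a semi-algebraic surjection whose fibres all have dimension $d$ lowers dimension by $d$, and a semi-algebraic set has the same dimension as its Zariski closure. Consider the pairs $(p,H)$ with $H$ characteristic at $p$. They form a semi-algebraic set of dimension three, as there are between one and three of them for each regular $p$. By Lemma~\ref{lemAff}, the pairs with a given $H$ form an open subset of the line $H^{(1)}$. Hence $\dim\V^\E=2$. \qed

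\subsubsection{Proof of the necessary part (b)}\label{secNec}

At each regular point $p$ of $\E$, the chosen characteristic line lies in both $L_p$ and $\D$, so $p\in\E_\D$. By density, $\E\subseteq\E_\D$. In particular $\D\ne W$ at every point, and $\E_\D$ is a MAE by Lemma~\ref{lemFact}.

Near a regular point $p$, the fibre of $\E$ is a smooth hypersurface contained in $\E_\D$. By Lemma~\ref{lemSing}(ii), $p$ is regular for $\E_\D$ too. So near $p$ both $\E$ and $\E_\D$ are smooth hypersurfaces of $M^{(2)}$, and one contains the other. They therefore coincide near $p$. \qed

\subsection{Proof of Theorem~\ref{thRest}}

The equality $\E=\E_{\PP\D\cup\VII}$ is Theorem~\ref{thRec}. The three statements need two more lemmas, and it is convenient to prove statement~3 first.

For $\lambda\in L$ let $\Omega_\lambda(X,Y):=\Omega(X,Y)(\lambda)$. Then $\D'$ is orthogonal to $\D$ exactly when $\Omega_\lambda(\D,\D')=0$ for some $\lambda\neq0$. Write $U^\lambda$ for the $\Omega_\lambda$-orthogonal complement of a subspace $U$.

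\begin{Lemma}\label{lemOrt}
Let $\lambda\ne0$. A $3$D subspace $\D'$ with $\Omega_\lambda(\D,\D')=0$ exists if and only if $\alpha_\lambda^2\in\D$. In that case $\D'=\D^\lambda$, and $\dim(L_p\cap\D^\lambda)=\dim(L_p\cap\D)$ for all $p$.
\end{Lemma}

\begin{proof}
By \eqref{eqOmega}, the kernel of $\Omega_\lambda$ is $K=\Span{\alpha_\lambda^2}$. Hence $\dim U^\lambda=5-\dim U+\dim(U\cap K)$, which settles existence and uniqueness. It also shows that $L_p^\lambda=L_p\oplus K$, so
\[
(L_p+\D)^\lambda=(L_p\oplus K)\cap\D^\lambda=(L_p\cap\D^\lambda)\oplus K.
\]
If $K\subset\D$, the left-hand side has dimension $\dim(L_p\cap\D)+1$.
\end{proof}

\begin{Lemma}\label{lemProp}
Let $F,F'$ be polynomials on $S^3L^*$ that are affine on every line $p+\R\alpha^3$. If $F'$ is non-constant and $F$ vanishes wherever $F'$ does, then $F=cF'$ for a constant $c$.
\end{Lemma}

\begin{proof}
Let $F'(p)\ne0$ and $d_pF'\ne0$. For all but at most three directions $\alpha$, the function $F'$ has a zero on $p+\R\alpha^3$. This is also a zero of $F$, so $F/F'$ is constant along the line. Thus $d_p(F/F')$ vanishes on these cubes, hence on all cubes, hence identically. So $F=cF'$ on an open set, and therefore everywhere.
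\end{proof}

\subsubsection{Proof of statement 3}

Orthogonal subspaces define the same equation by Lemma~\ref{lemOrt}. Conversely, let $\E_{\D'}=\E_\D$, and let $\omega,\omega'$ be the forms attached to $\D,\D'$ in Section~\ref{secVert}. Their kernels are $\D$ and $\D'$. By Lemma~\ref{lemProp}, $F_\omega=cF_{\omega'}$ with $c\ne0$.

The linear map $\omega\mapsto F_\omega$ is defined on a 10D space. Its image has a basis consisting of $1$, the four $p_{ijk}$, and
\begin{equation}\label{eqMinors}
p_{111}p_{122}-p_{112}^2,\qquad p_{111}p_{222}-p_{112}p_{122},\qquad p_{112}p_{222}-p_{122}^2.
\end{equation}
Its kernel is therefore 2D, and so consists of the forms $\Omega_\lambda$. Thus $\omega-c\omega'=\Omega_\lambda$ for some $\lambda$. If $\lambda=0$, then $\D=\D'$. Otherwise $\D$ and $\D'$ are orthogonal, because $\omega$ and $\omega'$ both vanish on $\D\times\D'$. \qed

\subsubsection{Proof of statement 1}

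Since $\D\ne W$, the dimension of $\D^v$ is 1 or 2. If it is 1, then $\omega|_W\neq0$, so $F_\omega$ involves the minors \eqref{eqMinors} and has degree two. By Lemma~\ref{lemProp} it cannot vanish on a hyperplane. If it is 2, then
\[
\D=\{tv_1+w\mid t\in\R,\ w\in W,\ \phi(w)=tc\}
\]
for some $v_1\in L\setminus\{0\}$, $\phi\in W^*\setminus\{0\}$ and $c\in\R$. So $\E$ is the hyperplane $\phi(v_1\ins p)=c$, with symbol $\alpha_v(v_1)\,\phi(\alpha_v^2)$. This proves the first sentence of statements 1 and~2.

If the quadratic factor has no real root, $\VII$ is empty. Otherwise $\phi(w)=w(v_2,v_3)$ for some $v_2,v_3\in L$, and $\E=\{p\mid p(v_1,v_2,v_3)=c\}$. This description is symmetric in the three vectors, so $\E=\E_{\D_i}$ for each of
\[
\D_i:=\{tv_i+w\mid w(v_j,v_k)=tc\},\qquad\{i,j,k\}=\{1,2,3\},
\]
where $\D_1=\D$. By Theorem~\ref{thMain}(a), the lines $\Span{\xi_p(v_i)}=L_p\cap\D_i$, $p\in\E$, have closure $\PP\D_i$. Hence $\VII=\PP\D_2\cup\PP\D_3$. On $\D_i\times\D_j$ we have
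\[
\Omega_{v_k}(tv_i+w,\,t'v_j+w')=t'w(v_j,v_k)-tw'(v_i,v_k)=t'tc-tt'c=0.
\]
Up to scale, the only squares in $\D^v$ are $\alpha_{v_2}^2$ and $\alpha_{v_3}^2$. By Lemma~\ref{lemOrt}, the subspaces orthogonal to $\D$ are exactly $\D^{v_3}=\D_2$ and $\D^{v_2}=\D_3$. \qed

\subsubsection{Proof of statement 2}\label{secSt2}

Let $p$ be regular and $H=\Span{h}$, with $h=\xi_p(v)$. Then $v$ is a root of the quadratic factor in \eqref{eqFact} if and only if
\begin{equation}\label{eqII}
\rho\ \text{ has rank at most one on }\ L_p\oplus\Span{\alpha_v^2}=\ker\Omega(h,\cdot).
\end{equation}
This is an algebraic condition on $H$ alone, so it holds for every non-vertical $H\in\VII$. Hence \emph{a line of $L_p$ belongs to $\VII$ exactly when it is a root of the quadratic factor at $p$.}

Suppose $\det A=0$, say $\D^v=\Span{\alpha_\lambda^2}$. For regular $p$ let $\Span{h}=L_p\cap\D^\lambda$. The map $\Omega(h,\cdot)$ sends $\D$ into a line, so its 3D kernel meets $\D$ in dimension at least two. This is \eqref{eqII}. By Theorem~\ref{thMain}(a) applied to $\D^\lambda$, we get $\PP\D^\lambda\subseteq\VII$.

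Suppose $\det A\ne0$. Then the affine map $p\mapsto\rho\circ\xi_p$, between the 4D spaces $S^3L^*$ and $\operatorname{Hom}(L,\R^2)$, is bijective. Indeed, let $v\ins q\in\Span{A}$ for all $v$. Then $v\ins q=0$ for some $v\ne0$, so $q=t\alpha_v^3$ and $t\alpha_v^2\in\Span{A}$, which forces $t=0$. Consequently every pair of non-zero $\beta,z$ occurs in \eqref{eqFact}. Choosing $\beta$ not to divide the quadratic factor, we see that $\PP\D\not\subseteq\VII$.

Still assuming $\det A\ne0$, let $\PP\D'$ be any plane in $\V^\E$. It is a component of this surface, so it contains a characteristic line, and $\D'\neq W$. Theorem~\ref{thRec} gives $\E_{\D'}\subseteq\E$, and Lemma~\ref{lemProp} gives equality. Since $\D^v$ contains no non-zero square, statement~3 and Lemma~\ref{lemOrt} give $\D'=\D$. So $\VII$ contains no plane.

Finally, $\E_{\VII}$ is a closed subset of $\E$. It contains a regular point exactly when the corresponding subspace
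\[
P_z=\{w\in W\mid z\wedge\rho(w)=0\}
\]
contains a non-zero square. The $P_z$, $z\neq0$, are all the 2D subspaces of $W$ through $A$. The quadratic form $\det$ on $W$ has signature $(+,-,-)$ and null vectors $\pm\alpha^2$. So $P_z$ contains no non-zero square exactly when it is negative definite. If $\det A\ge0$ this never happens, and $\E_{\VII}=\E$. If $\det A<0$ it happens for some $z$, and we have seen that this $z$ occurs at a regular point. \qed

\begin{Remark}\label{remOrt}
In \cite[(3.6)]{MM} orthogonality is expressed by asking that $\Omega(h,\D'^v)$ and $\Omega(h',\D^v)$ be the same line, for horizontal $h\in\D$ and $h'\in\D'$. Our condition implies this for generic $h,h'$, since both spaces lie in one line and neither is zero. Indeed, $\dim\D^v=\dim\D'^v$ by Theorem~\ref{thRest}. If this dimension is 2, use that $\Omega(h,\cdot)|_W$ has a 1D kernel for every non-vertical $h$. If it is 1, use that $\D$ and $\D'$ project onto $L$.

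Conversely, in the quasi-linear case let $\D'=\{tv'+w\mid\phi'(w)=tc'\}$ satisfy the condition of \cite{MM}, with common line $\Span{\alpha_\lambda}$. Then, up to scale, $\phi(w)=w(v',\lambda)$ and $\phi'(w)=w(v_1,\lambda)$. So $\D'$ is $\D_2$ or $\D_3$ apart from the constant $c'$. That condition does not involve $c'$, which is fixed by $\E_{\D'}=\E$.
\end{Remark}

\section{Some examples and singularity issues}\label{secEx}

Nothing in this section is needed for the proofs above.

\begin{Example}\label{exCounter}
The non-linear equation $p_{111}p_{122}-p_{112}^2+1=0$ equals $\E_{\D_\pm}$ for both of
\[
\D_\pm=\Span{e_1\pm\partial_{p_{12}},\ e_2\mp\partial_{p_{11}},\ \partial_{p_{22}}}.
\]
So if $\VI=\PP\D_+$, then $\VII$ contains the plane $\PP\D_-$. Here $\det A=0$, and the equation is a classical MAE for $u_{x^1}$. Equations that reduce in this way already occur in \cite{AF}.

For $\D=\Span{e_1,e_2,\partial_{p_{12}}}$ we have $\det A<0$, and the equation is $p_{111}p_{222}-p_{112}p_{122}=0$. At the points with $p_{111}=p_{122}=0$, $p_{222}=1$ and $p_{112}=\pm1$, the symbol is $\alpha_1(\alpha_1^2\mp\alpha_2^2)$, where $\alpha_v=\alpha_1dx^1+\alpha_2dx^2$. The upper sign shows that $\VII\ne\varnothing$. The lower sign gives a point of $\E$ outside $\E_{\VII}$.
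\end{Example}

\begin{Remark}[algebraic components]
One may assume only that $\PP\D$ is an irreducible component of the real projective variety $\V^\E$, without reference to a linear factor. Then some line $H$, characteristic at a regular point $p$, lies on $\PP\D$ and on no other component. If $H$ is a simple or triple root of $\sigma_p$, the symbols at nearby points have real roots near $H$, and these lines lie in $\PP\D$. The argument of Section~\ref{secNec} then shows that the fibres of $\E$ and $\E_\D$ agree near $p$.

Double roots must be excluded here. The equation $p_{112}+\frac13p_{222}^3=0$ has symbol $\alpha_2(\alpha_1^2+p_{222}^2\alpha_2^2)$. Its real characteristic cone is the union of a cubic surface, swept out by the linear factor, and the plane $\PP\Span{e_1,\partial_{p_{11}},\partial_{p_{22}}}$, swept out by the double roots along $p_{222}=0$. No open part of its fibre lies on a quadric, so it is not a MAE. Thus the definition of $\VI$ through a linear factor is an essential part of the main theorem.
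\end{Remark}

\begin{Remark}[whole fibres]
In Theorem~\ref{thMain}(b) the entire fibres agree, with one possible exception. Let $\E=\{G=0\}$ and let $R$ be the regular part of a fibre of $\E_\D$. Near each point of $R$, the sign of $G$ is constant on either side of $R$. The points across which it changes form a union $R'$ of connected components of $R$. The set $R'$ lies in $\E$ and contains the regular points of the fibre of $\E$, so this fibre is the closure of $R'$. Equality therefore holds whenever $R$ is connected.

If $\dim\D^v=2$, then $R$ is a hyperplane. If $\det A\ne0$, then by Section~\ref{secSt2} it is the connected manifold of $2\times2$ matrices of rank one. If $\det A=0$, we may take $A=\partial_{p_{22}}$, and the equation of $\E_\D$ becomes
\[
(p_{111}-a)(p_{122}-b)=(p_{112}-c_1)(p_{112}-c_2).
\]
For $c_1\ne c_2$ this is a cylinder over a one-sheeted hyperboloid, which is connected. For $c_1=c_2$ it is a cylinder over a cone, and the fibre of $\E$ might be only one nappe. This is impossible if that fibre has no singular points, or if $G$ is real analytic on $S^3L^*$.
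\end{Remark}

\begin{thebibliography}{99}
\small

\bibitem{AF}
Agafonov S.I., Ferapontov E.V., Systems of conservation laws of Temple class, equations of associativity and linear congruences in $\PP^4$, \textit{Manuscripta Math.} \textbf{106} (2001), 461--488, arXiv:math/0106028.

\bibitem{AAMP}
Alekseevsky D.V., Alonso Blanco R., Manno G., Pugliese F., Contact geometry of multidimensional Monge--Amp\`ere equations: characteristics, intermediate integrals and solutions, \textit{Ann. Inst. Fourier (Grenoble)} \textbf{62} (2012), 497--524, arXiv:1003.5177.

\bibitem{BCO}
Ball J.M., Currie J.C., Olver P.J., Null Lagrangians, weak continuity, and variational problems of arbitrary order, \textit{J.~Funct. Anal.} \textbf{41} (1981), 135--174.

\bibitem{BCR}
Bochnak J., Coste M., Roy M.-F., Real algebraic geometry, \textit{Ergebnisse der Mathematik und ihrer Grenzgebiete~(3)}, Vol.~36, Springer-Verlag, Berlin, 1998.

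\bibitem{DM}
De Poi P., Mezzetti E., Linear congruences and hyperbolic systems of conservation laws, arXiv:math/0504033.

\bibitem{EMMS}
Eshkobilov O., Manno G., Moreno G., Sagerschnig K., Contact manifolds, Lagrangian Grassmannians and PDEs, arXiv:1708.02718.

\bibitem{GMM}
Gutt J., Manno G., Moreno G., Geometry of Lagrangian Grassmannians and nonlinear PDEs, arXiv:1805.04294.

\bibitem{MM}
Manno G., Moreno G., Meta-symplectic geometry of $3^{\rm rd}$ order Monge--Amp\`ere equations and their characteristics, \textit{SIGMA} \textbf{12} (2016), 032, 35~pages, arXiv:1403.3521.

\end{thebibliography}
\end{document}
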